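\documentclass[12pt,onecolumn,draftclsnofoot,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\ec}{\epsilon_{\rm c}}
\newcommand{\xc}{x_{\rm c}}

\begin{document}
\title{The Spatial Outage Capacity of Poisson Networks under Any Outage Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{spatial outage capacity} (SOC), introduced by Kalamkar and Haenggi, is the largest density of concurrently active links whose individual outage probabilities are below a target $\epsilon$. We solve this optimization problem for Poisson bipolar networks with ALOHA and Rayleigh fading, for every $\epsilon$ and every path loss exponent. There is a single critical outage level. Up to that level, the SOC is achieved at a unique density with transmit probability $p=1$. Above it, the SOC has a closed form and is approached only as $p\to0$. No intermediate $p$ is ever optimal. We deduce the exact high-reliability constant, which is strictly smaller than the published one. We also prove that $p=1$ is exactly optimal for all small $\epsilon$ with general link distance distributions and with a class of fading models that includes Nakagami and Rician fading.
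\end{abstract}

\begin{IEEEkeywords}
ALOHA, meta distribution, phase transition, Poisson point process, spatial outage capacity, stochastic geometry.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
A given density of transmissions can be produced by a few nodes that are always active or by many nodes that are rarely active. In a Poisson network with ALOHA, the two designs have the same mean outage probability, but individual links fare differently. In the first design some links are excellent and others are useless, while in the second all links are alike. Which design, or which compromise between them, supports the most reliable links per unit area?

Kalamkar and Haenggi~\cite{soc} posed this question through the spatial outage capacity (SOC). Their main result concerns the limit in which the target outage probability $\epsilon$ tends to zero. It states that all nodes should then be active and gives an asymptotic formula for the SOC. For a fixed $\epsilon$ of practical size, they obtained bounds and numerical values. This paper answers the question for every $\epsilon$.

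\subsection{Definition and Connection to the SIR Meta Distribution}
Let $\Phi$ be the point process of potential transmitters, with density $\lambda$, and let $p$ be the transmit probability. For a threshold $\theta$ on the signal-to-interference ratio (SIR), the conditional success probability of the typical link is $\Ps\triangleq\PP(\mathsf{SIR}>\theta\mid\Phi)$. We call the link \emph{reliable} if $\Ps>1-\epsilon$. The probability $\eta(\theta,\epsilon)$ of this event is the meta distribution of the SIR~\cite{meta}. By ergodicity, $\lambda_\epsilon\triangleq\lambda p\,\eta(\theta,\epsilon)$ is the density of active reliable links.

\begin{definition}[\textbf{Spatial outage capacity~\cite{soc}}]
For $\theta>0$ and $\epsilon\in(0,1)$, the SOC constrained on $p$ and the SOC are
\begin{equation*}
S_p\triangleq\sup_{\lambda>0}\lambda_\epsilon,\qquad S(\theta,\epsilon)\triangleq\sup_{0<p\le1}S_p .
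\end{equation*}
A pair $(\lambda,p)$ with $\lambda_\epsilon=S(\theta,\epsilon)$ is called an SOC point.
\end{definition}

Throughout, $\alpha>2$ is the path loss exponent, $\delta\triangleq2/\alpha$, and $C\triangleq\pi\Gamma(1+\delta)\Gamma(1-\delta)$.

\subsection{Contributions}
Our results for Poisson bipolar networks with ALOHA are the following.
\begin{itemize}
\item For Rayleigh fading and unit link distance, we prove that
\begin{equation*}
S(\theta,\epsilon)=\max\Big\{S_1,\ \frac{-\ln(1-\epsilon)}{C\theta^\delta}\Big\}
\end{equation*}
for all $\epsilon$ and $\alpha$, and that no $p\in(0,1)$ is optimal. The two terms cross exactly once, at a level $\ec(\alpha)$, and $S_1$ is the maximum of a strictly log-concave function of $\lambda$ (Thm.~\ref{thm:main}).
\item We correct the high-reliability formula of~\cite{soc}, whose constant is too large for every $\alpha$. For $\alpha=4$, the constant in front of $\sqrt{\epsilon/\theta}$ is $0.0863$ instead of $0.154$ (Cor.~\ref{cor:high}).
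\item For random link distances, we give an explicit range of $\epsilon$ in which $p=1$ is optimal whatever their distribution (Thm.~\ref{thm:dist}). For Rayleigh distributed distances, we obtain the SOC exactly for all $\epsilon\le1/e$ (Thm.~\ref{thm:ray}).
\item We treat other fading distributions, which were left open in~\cite{soc}, in the high-reliability regime. Under two conditions met by the usual models, $p=1$ is the only optimal choice for all small $\epsilon$ (Thm.~\ref{thm:fad}). An example shows that this fails for sufficiently severe fading.
\end{itemize}

\subsection{Related Work}
The moments of $\Ps$ and an integral expression of $\eta$ are derived in~\cite{meta}, where it is also shown that $\Ps$ concentrates when $p\to0$ with $\lambda p$ fixed. A capacity metric with per-link outage constraints and $p=1$ is studied in~\cite{ganti}. In~\cite[Thm.~1]{soc}, the SOC is bounded using Markov's inequality, and that \emph{bound} is found to be largest at $p\to0$ or at $p=1$. Together with~\cite[Lemma~1]{soc}, it determines the SOC for $\epsilon\ge1-1/e$. To our knowledge, the optimal $p$ was not known for any fixed $\epsilon<1-1/e$.

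For $p=1$, Kalamkar and Haenggi~\cite[Thm.~3]{rate} later showed that the meta distribution is governed at high reliability by the interference without fading, which is a stable random variable. Hadavi and Haenggi~\cite[Thm.~1]{slice} give the corresponding two-sided bounds at every reliability. We use these bounds to evaluate the high-reliability constant. They do not compare different values of $p$, which is the main difficulty here.

One of our two tools is a lower-tail inequality for Poisson sums (Lemma~\ref{lem:tail}). Its proof starts from the bounded size-bias estimate used by Arratia and Baxendale~\cite{ab}. When the mean is at most $e/(e-1)$ times the threshold, the inequality can also be deduced from Feige's conjecture~\cite{feige}, recently proved by Ling~\cite{ling}. We give a direct proof for all values of the mean. The other tool is a convexity property of $\lambda_\epsilon$ in $\ln p$ (Lemma~\ref{lem:convex}).

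\subsection{Comparison of the SOC with the Transmission Capacity}
The transmission capacity (TC)~\cite{tc} constrains the \emph{mean} outage probability. For Rayleigh fading and unit link distance, it is $c(\theta,\epsilon)=-(1-\epsilon)\ln(1-\epsilon)/(C\theta^\delta)$. Thm.~\ref{thm:main} shows that $S=c/(1-\epsilon)$ if and only if $\epsilon\ge\ec$. Hence disparity among the links can be exploited precisely when $\epsilon<\ec$.

\begin{example}[\textbf{The two regimes}]\label{ex:two}
Let $\alpha=4$ and $\theta=1/10$. Sec.~\ref{sec:high} shows that $0.165<\ec<0.183$. At $\epsilon=1/5$, the SOC equals $c/(1-\epsilon)\approx0.1430$ and requires $p\to0$. At $\epsilon=1/10$, it is achieved at $p=1$ and lies between $0.0886$ and $0.0911$, while $c/(1-\epsilon)\approx0.0675$. For the latter case, the numerical value $0.09227$ reported in~\cite{soc} is slightly too large, and the asymptotic formula given there yields $0.154$.
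\end{example}

\subsection{Organization of the Paper}
Sec.~\ref{sec:det} contains the model, the main theorem, and its high-reliability consequences. Secs.~\ref{sec:rand} and~\ref{sec:fad} deal with random link distances and general fading, and Sec.~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Poisson Bipolar Networks with Deterministic Link Distance}\label{sec:det}

\begin{table}
\caption{Summary of Notation}\label{tab:not}
\centering
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\ \hline\hline
$\delta$, $\gamma$ & $2/\alpha$ and $1-\delta$\\
$x$ & $-\ln(1-\epsilon)$\\
$t$ & Load $\lambda pC\theta^\delta R^2$\\
$g_i$ & Relative path gain of the $i$th nearest potential interferer\\
$H_p(t,x)$ & Meta distribution as a function of the load\\
$G_p(x)$, $U_p(x)$ & $\sup_t tH_p(t,x)$ and $\int_0^\infty H_p(t,x)\dd t$\\
$K_\delta$, $A_\delta$ & High-reliability constant and $\Gamma(1+\delta)K_\delta$\\
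$\ec$ & Critical outage level\\ \hline
\end{tabular}
\end{table}

\subsection{Network Model}
We use the model of~\cite{soc}, with the notation in Table~\ref{tab:not}. The potential transmitters form a Poisson point process (PPP) in $\mathbb{R}^2$, and each has its own receiver at distance $R$. In every slot, each of them is active independently with probability $p$. The path loss is $r^{-\alpha}$, there is no noise, and the fading power gains are i.i.d. exponential with mean $1$.

Let $r_1<r_2<\cdots$ be the distances from the typical receiver to the potential interferers. The points $\xi_i\triangleq\pi\lambda r_i^2$ form a unit-rate PPP on $\mathbb{R}^+$. We define the \emph{load} and the relative path gains by
\begin{equation}\label{eq:load}
t\triangleq\lambda pC\theta^\delta R^2,\qquad g_i\triangleq\theta\Big(\frac R{r_i}\Big)^{\alpha}=\Big(\frac{\pi t}{Cp\,\xi_i}\Big)^{1/\delta}.
\end{equation}
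With $h_0$ the gain of the desired link, and $B_i$ and $h_i$ the activity indicator and the gain of interferer $i$,
\begin{equation}\label{eq:Ps}
\Ps=\PP\Big(h_0>\sum_iB_ih_ig_i\;\Big|\;\Phi\Big).
\end{equation}
By scaling, we may take $R=1$ in this section.

\subsection{Exact Formulation}
Let $\gamma\triangleq1-\delta$ and $x\triangleq-\ln(1-\epsilon)$. Averaging over the fading and ALOHA in \eqref{eq:Ps} gives
\begin{equation*}
\Ps=\prod_i(1-v_i),\qquad v_i\triangleq\frac{pg_i}{1+g_i}.
\end{equation*}
By \eqref{eq:load}, the $v_i$ form a PPP on $(0,p)$, and the mean number of its points above $v$ is
\begin{equation}\label{eq:int}
\frac{\pi t}{Cp}\Big(\frac pv-1\Big)^{\delta}.
\end{equation}
Two beta integrals then yield
\begin{equation}\label{eq:sums}
\EE\sum_iv_i=t,\qquad \EE\sum_iv_i^2=\gamma pt .
\end{equation}
The probability generating functional gives the moments~\cite{meta}
\begin{equation}\label{eq:mom}
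\EE\Ps^{\,b}=\exp\Big(-\EE\sum_i\big(1-(1-v_i)^b\big)\Big),\qquad b>0.
\end{equation}
In particular, $\EE\Ps=e^{-t}$ and $\mathrm{var}(\Ps)=e^{-2t}(e^{\gamma pt}-1)$.

Let $Y\triangleq-\ln\Ps$. It has no atoms, since it is strictly monotone in $\xi_1$, which has a density given the other $\xi_i$. We write
\begin{equation*}
H_p(t,x)\triangleq\PP(Y<x)=\eta(\theta,\epsilon),\qquad G_p(x)\triangleq\sup_{t>0}tH_p(t,x).
\end{equation*}
The function $H_p$ is continuous and nonincreasing in $t$, and $S_p=G_p(x)/(C\theta^\delta)$. We also set $S_0\triangleq x/(C\theta^\delta)$.

\subsection{Constrained SOC}
A single interferer can make a link unreliable only if $p>\epsilon$. This suggests treating $p\le\epsilon$ and $p\ge\epsilon$ separately.

\subsubsection{$p\le\epsilon$}
Here we need the following inequality.

\begin{lemma}[\textbf{Lower tail of a Poisson sum}]\label{lem:tail}
Let $Z$ be the sum of the points of a PPP on $(0,x]$ with an atomless intensity measure, and let $\EE Z<\infty$. Then
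\begin{equation*}
\EE Z\cdot\PP(Z\le x)\le x.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tail}.
\end{IEEEproof}

\begin{lemma}[\textbf{Small transmit probabilities}]\label{lem:small}
For $p\le\epsilon$,
\begin{equation*}
S_p\le\frac{S_0}{1+\gamma p/2}.
\end{equation*}
Moreover, $S_p\to S_0$ as $p\to0$.
\end{lemma}
\begin{IEEEproof}
$Y$ is the sum of the Poisson points $-\ln(1-v_i)$, which lie in $(0,x]$ because $p\le\epsilon$. From $-\ln(1-v)\ge v+v^2/2$ and \eqref{eq:sums}, we have $t(1+\gamma p/2)\le\EE Y<\infty$. The bound now follows from Lemma~\ref{lem:tail}.

For the limit we argue as in~\cite[Lemma~1]{soc}. Fix $t<x$. Then $\EE\Ps>1-\epsilon$, and $\mathrm{var}(\Ps)\to0$ as $p\to0$. Hence $H_p(t,x)\to1$, and $\liminf_{p\to0}G_p(x)\ge t$.
\end{IEEEproof}

\subsubsection{$p\ge\epsilon$}
In this range we hold $\lambda p^\delta$ fixed, rather than $\lambda p$.

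\begin{lemma}[\textbf{Convexity in $\boldsymbol{\ln p}$}]\label{lem:convex}
For fixed $\lambda p^\delta$, the density $\lambda_\epsilon$ is a convex function of $\ln p$ for $p\in[\epsilon,1]$. Consequently, for $p=\epsilon^\omega$ with $\omega\in[0,1]$,
\begin{equation}\label{eq:convex}
S_p\le\omega S_\epsilon+(1-\omega)S_1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

\subsubsection{$p=1$}
Let $\Sigma$ be the positive stable random variable with $\EE e^{-b\Sigma}=\exp(-b^\delta)$, and define
\begin{equation*}
Q(s)\triangleq\PP(\Sigma^{-\delta}>s),\qquad K_\delta\triangleq\sup_{s>0}sQ(s),\qquad A_\delta\triangleq\Gamma(1+\delta)K_\delta .
\end{equation*}
Since $\sum_i\xi_i^{-1/\delta}$ is distributed as $\Gamma(\gamma)^{1/\delta}\Sigma$, for $p=1$ we have
\begin{equation}\label{eq:stable}
\PP\Big(\sum_ig_i<y\Big)=Q\Big(\frac{t}{\Gamma(1+\delta)y^\delta}\Big).
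\end{equation}

\begin{lemma}[\textbf{Always active transmitters}]\label{lem:one}
The functions $tH_1(t,x)$ and $sQ(s)$ are strictly log-concave in $t$ and $s$, respectively, and each has a unique maximizer. Furthermore, $G_1(x)<x$ for $x\ge1$, and for all $x>0$,
\begin{equation}\label{eq:sand}
A_\delta x^\delta\le G_1(x)\le A_\delta(e^x-1)^\delta .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $p=1$, $e^Y=\prod_i(1+g_i)$ lies between $1+\sum_ig_i$ and $\exp(\sum_ig_i)$, as noted in~\cite[Thm.~1]{slice}. With \eqref{eq:stable}, this gives
\begin{equation}\label{eq:sandH}
Q\Big(\frac{t}{\Gamma(1+\delta)x^\delta}\Big)\le H_1(t,x)\le Q\Big(\frac{t}{\Gamma(1+\delta)(e^x-1)^\delta}\Big),
\end{equation}
and \eqref{eq:sand} follows.

Next, $Y=\sum_if(\xi_i/a)$ with $a=\pi t/C$ and $f(z)=\ln(1+z^{-1/\delta})$. The function $f$ is convex, because $f'(z)=-1/(\delta z(1+z^{1/\delta}))$ is increasing. So its perspective $af(\xi/a)$ is jointly convex in $(a,\xi)$, and
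\begin{equation*}
\Big\{(a,\xi_1,\dots,\xi_n):\ a>0,\ 0<\xi_1<\dots<\xi_n,\ \sum_{i\le n}af(\xi_i/a)\le ax\Big\}
\end{equation*}
is a convex set. The joint density $e^{-\xi_n}$ of $(\xi_1,\dots,\xi_n)$ is log-concave. Marginals of log-concave functions are log-concave~\cite{prekopa}, so $\PP(\sum_{i\le n}f(\xi_i/a)\le x)$ is log-concave in $a$. Letting $n\to\infty$ shows that $H_1$ is log-concave in $t$. The same argument with $f(z)=z^{-1/\delta}$ applies to $Q$. Both functions are positive and tend to $0$ at infinity, hence at least exponentially fast. Multiplying by $t$ or $s$ makes them strictly log-concave with a unique maximizer.

Finally, let $x\ge1$ and $b=1/x$. Then $1-(1-v)^b\ge bv$, so $\EE\Ps^{\,b}\le e^{-bt}$ by \eqref{eq:sums} and \eqref{eq:mom}. Markov's inequality, which is strict here, gives $tH_1(t,x)<te^{1-t/x}\le x$. Evaluating at the maximizer proves $G_1(x)<x$.
\end{IEEEproof}

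\subsection{The SOC for Every Outage Constraint}
We can now state and prove the main result.

\begin{theorem}[\textbf{SOC for every outage constraint}]\label{thm:main}
For all $\alpha>2$, $\theta>0$, and $\epsilon\in(0,1)$,
\begin{equation*}
S(\theta,\epsilon)=\max\{S_0,S_1\},\qquad\text{and}\qquad S_p<S(\theta,\epsilon)\quad\text{for all }p\in(0,1).
\end{equation*}
There is a level $\ec\in(0,1-1/e)$, depending only on $\alpha$, with the following properties.
\begin{enumerate}
\item If $\epsilon\le\ec$, then $S(\theta,\epsilon)=S_1$. There is exactly one SOC point, and it has $p=1$. We have $S_1>S_0$ for $\epsilon<\ec$ and $S_1=S_0$ for $\epsilon=\ec$.
\item If $\epsilon>\ec$, then
\begin{equation*}
S(\theta,\epsilon)=\frac{-\ln(1-\epsilon)}{\pi\theta^\delta\Gamma(1+\delta)\Gamma(1-\delta)}>S_1 .
\end{equation*}
There is no SOC point, and $p\to0$ along every sequence on which $\lambda_\epsilon\to S(\theta,\epsilon)$.
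\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:small}, $S\ge S_0$, and $S_p<S_0$ for $p\le\epsilon$. In particular $S_\epsilon<S_0$, so \eqref{eq:convex} gives $S_p<\max\{S_0,S_1\}$ for $\epsilon<p<1$ as well. Thus
\begin{equation}\label{eq:bang}
G_p(x)<\max\{x,G_1(x)\}\qquad\text{for all }x>0\text{ and }p\in(0,1),
\end{equation}
which proves the first assertion.

To show that there is only one transition, keep the node locations and lower the transmit probability from $1$ to $p$. The load is multiplied by $p$. Since $1-pv\ge(1-v)^p$ on $[0,1]$, the new value of $Y$ is at most $p$ times the old one. Hence $H_p(pt,px)\ge H_1(t,x)$, and
\begin{equation*}
G_p(px)\ge p\,G_1(x).
\end{equation*}
If $G_1(x)\ge x$, then $G_p(px)\ge px$, and \eqref{eq:bang} applied at $px$ forces $G_1(px)>px$. This holds for every $p\in(0,1)$.

By Lemma~\ref{lem:one}, the set $\{x:G_1(x)\ge x\}$ is nonempty and contained in $(0,1)$. Let $\xc$ be its supremum. We have just seen that $G_1(x)>x$ for $x<\xc$, and by definition $G_1(x)<x$ for $x>\xc$. As $G_1$ is nondecreasing, $G_1(\xc)=\xc$, and therefore $\xc<1$. Set $\ec\triangleq1-e^{-\xc}$.

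For $\epsilon\le\ec$, the SOC point exists and is unique by Lemma~\ref{lem:one} and \eqref{eq:bang}. For $\epsilon>\ec$ and $0<p_0\le\epsilon$, Lemmas~\ref{lem:small} and~\ref{lem:convex} give
\begin{equation*}
\sup_{p\ge p_0}S_p\le\max\Big\{\frac{S_0}{1+\gamma p_0/2},\,S_1\Big\}<S_0 ,
\end{equation*}
which proves the last assertion.
\end{IEEEproof}

\subsection{High-reliability Regime}\label{sec:high}
Let $s_\delta$ denote the maximizer of $sQ(s)$.

\begin{corollary}[\textbf{SOC in the high-reliability regime}]\label{cor:high}
We have $\ec\ge1-\exp(-A_\delta^{1/\gamma})$. For every $\epsilon\le\ec$,
\begin{equation}\label{eq:two}
\frac{K_\delta}{\pi\Gamma(1-\delta)}\Big(\frac{-\ln(1-\epsilon)}{\theta}\Big)^{\delta}\le S(\theta,\epsilon)\le\frac{K_\delta}{\pi\Gamma(1-\delta)}\Big(\frac{\epsilon}{(1-\epsilon)\theta}\Big)^{\delta}.
\end{equation}
As $\epsilon\to0$, the SOC, the optimal density, and the meta distribution at the SOC point satisfy
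\begin{equation}\label{eq:asym}
S(\theta,\epsilon)\sim\frac{K_\delta}{\pi\Gamma(1-\delta)}\Big(\frac\epsilon\theta\Big)^{\delta},\qquad
\lambda_{\rm opt}\sim\frac{s_\delta}{\pi\Gamma(1-\delta)}\Big(\frac\epsilon\theta\Big)^{\delta},\qquad \eta\to Q(s_\delta).
\end{equation}
Moreover, $K_\delta<e^{-(1-\delta)}\delta^{-\delta}$ for every $\delta\in(0,1)$.
\end{corollary}
\begin{IEEEproof}
The bound on $\ec$ and \eqref{eq:two} follow from \eqref{eq:sand} and Thm.~\ref{thm:main}. Put $s=t/(\Gamma(1+\delta)x^\delta)$. By \eqref{eq:sandH}, $sH_1$ converges uniformly to $sQ(s)$ as $x\to0$. The limit is continuous, vanishes at $0$ and $\infty$, and has a unique maximizer. So the maximizers converge, which gives \eqref{eq:asym}. Lastly, the strict Markov inequality yields
\begin{equation*}
sQ(s)=s\,\PP(s^{1/\delta}\Sigma<1)<s\exp(\delta-s\delta^\delta)\le e^{\delta-1}\delta^{-\delta},
\end{equation*}
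and we take $s=s_\delta$.
\end{IEEEproof}

\noindent\textbf{Remarks}:
\begin{itemize}
\item In~\cite[Cor.~1]{soc}, the first relation in \eqref{eq:asym} is stated with $e^{-(1-\delta)}\delta^{-\delta}$ in place of $K_\delta$. That derivation uses de Bruijn's Tauberian theorem, which describes only $\ln\eta$, and only for fixed $(\lambda,p)$. At the SOC point, however, $\lambda$ tends to $0$ with $\epsilon$ and $\ln\eta$ stays bounded. The published formula is thus an asymptotic upper bound that is never tight. The scaling $(\epsilon/\theta)^\delta$ and the conclusion that $p=1$ is optimal are confirmed.
\item For $\alpha=4$, $Q(s)=\mathrm{erfc}(s/2)$, so $s_\delta\approx1.063$ and $K_\delta\approx0.48075$. Hence $S\sim0.0863\sqrt{\epsilon/\theta}$, and about $45\%$ of the links are reliable at the SOC point, rather than the $60\%$ stated in~\cite{soc}.
\item For $\alpha=4$, $A_\delta^2\approx0.18152$ and $A_\delta^2(e^{0.202}-1)<0.202^2$. By \eqref{eq:sand}, $0.181<\xc<0.202$, and so $0.165<\ec<0.183$. The other bounds in Example~\ref{ex:two} come from \eqref{eq:two}.
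\end{itemize}

\section{Poisson Bipolar Networks with Random Link Distances}\label{sec:rand}
\subsection{Network Model}
The link distances are now i.i.d. copies of a positive random variable $R$, independent of the transmitter locations and constant over time. Accordingly, $\Ps$ is conditioned on $R$ too, and
\begin{equation}\label{eq:mix}
C\theta^\delta\lambda_\epsilon=u\,\EE H_p(uR^2,x),\qquad u=\lambda pC\theta^\delta .
\end{equation}
Convexity is preserved by averaging over $R$, so \eqref{eq:convex} remains valid. We define
\begin{equation*}
\Xi\triangleq\sup_{r>0}\frac{\PP(R\le r)}{r^2},\qquad U_p(x)\triangleq\int_0^\infty H_p(t,x)\,\dd t .
\end{equation*}
Note that $U_p(x)$ is finite, since $H_p(t,x)\le e^{x-t}$.

\subsection{Bounds on the SOC}
\begin{lemma}[\textbf{Bounds on the constrained SOC}]\label{lem:mix}
For every distribution of $R$ and every $p\in(0,1]$,
\begin{equation}\label{eq:Xi}
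\Xi\,G_p(x)\le C\theta^\delta S_p\le\Xi\,U_p(x).
\end{equation}
In addition, $U_p(x)\le x+\gamma p$.
\end{lemma}
\begin{IEEEproof}
Taking $u=t/r^2$ in \eqref{eq:mix} gives $C\theta^\delta S_p\ge tH_p(t,x)\PP(R\le r)/r^2$, which proves the lower bound. For the upper bound, let $T$ be independent of $R$ with $\PP(T>t)=H_p(t,x)$. Then \eqref{eq:mix} equals $u\,\PP(R^2<T/u)\le\Xi\,\EE T=\Xi\,U_p(x)$.

The intensity \eqref{eq:int} is proportional to $t$. So $\sum_iv_i$ is distributed as the value at time $t$ of a subordinator, which by \eqref{eq:sums} has mean $t$ and variance $\gamma pt$. Let $X_1,X_2,\dots$ be its increments over intervals of length $\Delta$. Lorden's inequality~\cite{lorden} says that the mean excess of the partial sums over any level is at most $\EE X_1^2/\EE X_1=\gamma p+\Delta$. Using $Y\ge\sum_iv_i$ and Wald's identity,
\begin{equation*}
U_p(x)\le\Delta\sum_{n\ge0}\PP(X_1+\dots+X_n\le x)\le x+\gamma p+\Delta .
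\end{equation*}
Now let $\Delta\to0$.
\end{IEEEproof}
In particular, the SOC is finite if and only if $\Xi<\infty$.

\subsection{High-reliability Regime}
\begin{theorem}[\textbf{Arbitrary link distances}]\label{thm:dist}
Let $\Xi<\infty$. If $-\ln(1-\epsilon)\le(A_\delta/(2-\delta))^{1/\gamma}$, then $S_p<S_1$ for all $p<1$.
\end{theorem}
\begin{IEEEproof}
For $p\le\epsilon$, Lemma~\ref{lem:mix} and \eqref{eq:sand} give
\begin{equation*}
C\theta^\delta S_p\le\Xi(x+\gamma\epsilon)<\Xi(2-\delta)x\le\Xi A_\delta x^\delta\le C\theta^\delta S_1 .
\end{equation*}
The range $\epsilon<p<1$ then follows from \eqref{eq:convex}.
\end{IEEEproof}
For $\alpha=4$, this covers all $\epsilon\le0.077$. More can be said for the distribution considered in~\cite{soc}.

\begin{theorem}[\textbf{Rayleigh distributed link distances}]\label{thm:ray}
Let $\PP(R>r)=e^{-\pi\mu r^2}$. For all $\alpha>2$ and $\epsilon\le1/e$, we have $S_p<S_1$ for all $p<1$, and
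\begin{equation}\label{eq:ray}
S(\theta,\epsilon)=\frac{\mu}{\theta^\delta\Gamma(\delta)\Gamma(1-\delta)}\int_0^\epsilon\frac{v^{\delta-1}}{1-v}\,\dd v .
\end{equation}
\end{theorem}
\begin{IEEEproof}
With $T$ as above, \eqref{eq:mix} equals $u\,\EE(1-e^{-\pi\mu T/u})$, which increases to $\pi\mu\,\EE T$ as $u\to\infty$. Hence $C\theta^\delta S_p=\pi\mu U_p(x)$.

For $p=1$, \eqref{eq:mom} evaluates to $\exp(-t\,\Gamma(b+\delta)/(\Gamma(b)\Gamma(1+\delta)))$~\cite{meta}. Integrating over $t$ gives
\begin{equation*}
\int_0^\infty e^{-by}\,\dd U_1(y)=\frac{\Gamma(b)\Gamma(1+\delta)}{\Gamma(b+\delta)}=\delta\int_0^1(1-v)^{b-1}v^{\delta-1}\dd v .
\end{equation*}
We substitute $v=1-e^{-y}$ and use the uniqueness of Laplace transforms to get
\begin{equation}\label{eq:U1}
U_1(x)=\delta\int_0^\epsilon\frac{v^{\delta-1}}{1-v}\,\dd v=\sum_{n\ge0}\frac{\delta\,\epsilon^{n+\delta}}{n+\delta}\ge\epsilon^{-\gamma}\big(\epsilon+\delta(x-\epsilon)\big).
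\end{equation}
For $\epsilon\le1/e$, we have $\epsilon^{-\gamma}>1+\gamma+\gamma^2/2$, $\delta\epsilon^{-\gamma}\ge1-\gamma^2$, and $x-\epsilon\le\epsilon/2$. Therefore
\begin{equation*}
U_1(x)>x+\gamma\epsilon+\gamma^2\big(\epsilon/2-(x-\epsilon)\big)\ge x+\gamma\epsilon .
\end{equation*}
By Lemma~\ref{lem:mix}, $S_p<S_1$ for $p\le\epsilon$, and \eqref{eq:convex} extends this to all $p<1$.
\end{IEEEproof}

\noindent\textbf{Remarks}:
\begin{itemize}
\item The leading term of \eqref{eq:ray} as $\epsilon\to0$ is the asymptote in~\cite[Thm.~7]{soc}. For $\alpha=4$, \eqref{eq:ray} reads $S=2\mu\,\mathrm{artanh}(\sqrt\epsilon)/(\pi\sqrt\theta)$.
\item The constant $1/e$ cannot be raised above $1/2$. Fix $p<\epsilon$ and let $\delta\to0$. By \eqref{eq:int} and \eqref{eq:mom}, $Y$ converges in law to $-\ln(1-p)$ times a Poisson variable with mean $t/p$. Fatou's lemma gives $\liminf U_p(x)\ge2p$, while $U_1(x)\to1$ by \eqref{eq:U1}.
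\item For $\epsilon=0.6$ and large $\alpha$, the same limit shows that $p=0.55$ is better than both $p=1$ and $p\to0$, because $1.1>\max\{1,x\}$. So the dichotomy of Thm.~\ref{thm:main} does not extend to random link distances.
\end{itemize}

\section{Poisson Bipolar Networks with General Fading}\label{sec:fad}
\subsection{Network Model}
In \eqref{eq:Ps}, let $h_0$ have density $f_0$ and distribution function $F_0$, and let the $h_i$ be i.i.d. copies of a variable $h$. We assume the following.
\begin{itemize}
\item[(F1)] For some $\beta\in(\delta,1]$ and $\kappa>0$, the function $z^{1-\beta}e^{\kappa z}f_0(z)$ is positive and nondecreasing on $(0,\infty)$.
\item[(F2)] $\EE h=1$, and $\PP(h\ge e^y)$ is log-concave in $y$.
\end{itemize}
Condition (F1) holds for Nakagami-$m$ fading with $m>\delta$, by taking $\beta=\min\{m,1\}$ and $\kappa=m$. It holds for Rician fading with factor $k$, by taking $\beta=1$ and $\kappa=1+k$. Condition (F2) holds for $h\equiv1$ and whenever $h$ or $\ln h$ has a log-concave density, which includes Nakagami, Rician, and lognormal gains with mean $1$.

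We define $H_p$, $G_p$, and $U_p$ from $\eta$ as before. The bounds \eqref{eq:Xi} still hold, since they only use that $H_p$ decreases from $1$ to $0$ in $t$.

\subsection{High-reliability Regime}
\begin{theorem}[\textbf{General fading}]\label{thm:fad}
Assume (F1) and (F2). There is an $\epsilon_0>0$, depending only on $\alpha$ and the fading distributions, such that $S_p<S_1$ for all $p<1$, all $\epsilon\le\epsilon_0$, all $\theta$, and all link distance distributions with $\Xi<\infty$.

If also $R=1$, $F_0(z)\sim c_0z^m$ as $z\to0$ for some $c_0,m>0$, and $\EE h^m<\infty$, then
\begin{equation}\label{eq:fad}
S(\theta,\epsilon)\sim\frac1{\pi\theta^\delta}\Big(\frac\epsilon{c_0}\Big)^{\delta/m}\sup_{s>0}s\,\PP\big(J^{-\delta/m}>s\big),\qquad\epsilon\to0,
\end{equation}
where $J\triangleq\EE\big[(\sum_ih_i\xi_i^{-1/\delta})^m\mid\xi_1,\xi_2,\dots\big]$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fad}.
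\end{IEEEproof}
For $m=1$, the supremum in \eqref{eq:fad} is $K_\delta/\Gamma(1-\delta)$. Thus Rician fading multiplies the high-reliability SOC in \eqref{eq:asym} by $(e^k/(1+k))^\delta$. The requirement $\beta>\delta$ cannot be dropped, as we show next.

\begin{example}[\textbf{Severe fading}]
Let $\alpha=4$, $R=1$, and $h\equiv1$, and let $h_0$ be gamma distributed with shape $1/5$. Then $f_0$ is decreasing, $f_0(z)\le c_0z^{-4/5}/5$, and $F_0(z)\sim c_0z^{1/5}$. Put $w=\Gamma(3/2)(\epsilon/c_0)^{5/2}$. For $p=1$, a link is reliable if and only if $F_0(\sum_ig_i)<\epsilon$, so \eqref{eq:stable} gives $G_1\sim K_{1/2}w$ as $\epsilon\to0$, with $K_{1/2}<0.481$.

For any $p$, the interference $I=\sum_iB_ig_i$ is distributed as $(t/\Gamma(3/2))^2\Sigma$. Since $\EE\Sigma^{1/5}=\Gamma(3/5)/\Gamma(4/5)$ and $(\Gamma(4/5)/\Gamma(3/5))^{5/2}>0.54$, the mean outage probability at $t=0.54w$ is below $\epsilon$. Adding a potential interferer with gain $g$ changes $\Ps$ by an amount whose mean square is at most $p^2\min\{1,g\,\EE f_0(I)\}$, and the intensity of the gains is proportional to $g^{-3/2}/p$. The Poincar\'e inequality~\cite[Thm.~18.7]{lp} bounds $\mathrm{var}(\Ps)$ by the integral of this mean square against the intensity, so $\mathrm{var}(\Ps)=O(p)$. Hence $\liminf_{p\to0}G_p\ge0.54w$, and $p=1$ is suboptimal for all small $\epsilon$.
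\end{example}

\section{Conclusions}\label{sec:con}
For Poisson bipolar networks with Rayleigh fading and a fixed link distance, the best ALOHA design is always an extreme one. If the outage target is stricter than a critical level, every node should transmit all the time, and the density is found by a log-concave maximization. If the target is looser, the network should be made dense and rarely active, and the SOC equals the TC divided by $1-\epsilon$. The high-reliability constant is given by a stable distribution and is smaller than previously stated.

For strict targets, the optimality of $p=1$ persists under general link distances and the usual fading models. We have not determined the SOC over the whole range of $\epsilon$ in these more general settings. In particular, it remains open whether Thm.~\ref{thm:main} extends to Nakagami-$m$ fading with $m>1$, and whether $1/e$ can be replaced by $1/2$ in Thm.~\ref{thm:ray}.

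\appendices
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
By scaling, let $x=1$. Let $\Pi$ be the intensity measure and $\zeta=\EE Z$. Deleting the points below a small level can only increase $\PP(Z\le1)$ and changes $\zeta$ arbitrarily little, so we may assume that $\Pi$ is finite. We use the Mecke formula~\cite[Thm.~4.1]{lp} in the form
\begin{equation}\label{eq:mecke}
\EE[Z;\,Z\le w]=\int z\,\PP(Z+z\le w)\,\Pi(\dd z).
\end{equation}
The case $\zeta\le1$ is trivial.

\emph{1) Reduction to $\zeta\le2$:} Let $\Pi_0=\Pi/\zeta$, let $Z_s$ be the sum for the intensity $s\Pi_0$, and let $F(s)=\PP(Z_s\le1)$. Since $z\le1$ and $\int z\,\Pi_0(\dd z)=1$, \eqref{eq:mecke} gives
\begin{align*}
-F'(s)&=\int\PP(Z_s\le1<Z_s+z)\,\Pi_0(\dd z)\\
&\ge\int z\big(F(s)-\PP(Z_s+z\le1)\big)\Pi_0(\dd z)
=F(s)-\frac{\EE[Z_s;\,Z_s\le1]}s\ge\Big(1-\frac1s\Big)F(s).
\end{align*}
Thus $(sF(s))'\le(2-s)F(s)$, and $sF(s)$ is nonincreasing for $s\ge2$. We may therefore assume $1<\zeta\le2$.

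\emph{2) Splitting the points:} As $\Pi$ is atomless, there is an $L\in(0,1)$ with $\int_{(L,1]}z\,\Pi(\dd z)=L$. Write $Z=Z'+Z''$, where $Z'$ is the sum of the points in $(0,L]$. The two parts are independent, with $\EE Z'=\zeta-L$ and $\EE Z''=L$. We have $Z''=X_1+\dots+X_N$, where $N$ is Poisson with some mean $\ell$ and the $X_j\in(L,1]$ are i.i.d. with some mean $a$. From $\ell a=L$ and $L\le a\le1$, it follows that $L\le\ell\le1$. Define
\begin{equation*}
D(w)=\PP(Z'\le w),\qquad V(w)=w+L-\zeta D(w),\qquad w\in\mathbb{R}.
\end{equation*}
Then $\EE V(1-Z'')=1-\zeta\,\PP(Z\le1)$, and we must show that this is nonnegative.

\emph{3) A lower bound on $V$:} For $w\ge0$, applying \eqref{eq:mecke} to $Z'$, whose points are at most $L$, gives
\begin{equation*}
(\zeta-L)D(w)\le\EE[Z';\,Z'\le w+L]\le\EE[Z';\,Z'\le w]+(w+L)(1-D(w)).
\end{equation*}
Substituting $\EE[Z';\,Z'\le w]=wD(w)-\int_0^wD$, we obtain
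\begin{equation}\label{eq:V}
V(w)\ge\int_0^wD(y)\,\dd y\ge0,\qquad w\ge0.
\end{equation}
For $w<0$, $V(w)=w+L$. So $V(1-Z'')\ge-(Z''-1-L)^+$ always holds. Using this bound only when $N\ge2$,
\begin{equation}\label{eq:split}
\EE V(1-Z'')\ge e^{-\ell}\big(V(1)+\ell\,\EE V(1-X_1)\big)-\EE(Z''-1-L)^+ .
\end{equation}

\emph{4) The positive term:} By \eqref{eq:V} and the monotonicity of $D$, we have $V(1)\ge X_1D(1-X_1)\ge LD(1-X_1)$. Also $V(1-X_1)\ge0$ and $\ell\ge L/\zeta$. Hence
\begin{equation*}
V(1)+\ell\,\EE V(1-X_1)\ge L\,\EE D(1-X_1)+\frac L\zeta\,\EE V(1-X_1)=\frac L\zeta(1-a+L).
\end{equation*}
Since $L\le a$ and $\ell\le1$,
\begin{equation*}
\frac{1-a+L}L\ge\frac1a\ge e^{1-a}\ge e^{\ell(1-a)}=e^{\ell-L}.
\end{equation*}
With $\zeta\le2$, the first term on the right of \eqref{eq:split} is therefore at least $L^2e^{-L}/2$.

\emph{5) The negative term:} Replace each $X_j$ by a conditionally independent Bernoulli variable with mean $X_j$. Their sum $N'$ is Poisson with mean $L$, and its conditional mean is $Z''$. By Jensen's inequality and $L<1$,
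\begin{align*}
\EE(Z''-1-L)^+&\le\EE(N'-1-L)^+=\EE(1+L-N')^+-1\\
&=e^{-L}(1+L+L^2)-1\le L^2e^{-L}/2,
\end{align*}
where the last step uses $e^L\ge1+L+L^2/2$. So the right side of \eqref{eq:split} is nonnegative.

\section{Proof of Lemma~\ref{lem:convex}}\label{app:convex}
Let $a=\pi\lambda R^2(\theta p)^\delta$, which is fixed, and let $p\in[\epsilon,1]$. The mean number \eqref{eq:int} equals $a(1/v-1/p)^\delta$, so the $v_i$ have the intensity function
\begin{equation*}
a\delta v^{-1-\delta}(1-v/p)^{-\gamma}=a\delta v^{-1-\delta}+\rho_p(v),\qquad
\rho_p(v)=a\delta v^{-1-\delta}\sum_{j\ge1}\frac{\Gamma(\gamma+j)}{\Gamma(\gamma)\,j!}\Big(\frac vp\Big)^j .
\end{equation*}
We view the $v_i$ as the union of three independent PPPs:
\begin{itemize}
\item $\Psi_0$, on $(0,\epsilon)$, with intensity $a\delta v^{-1-\delta}$. Its law does not depend on $p$.
\item $\Psi_1$, on $(0,\epsilon)$, with intensity $\rho_p$. Its mean number of points is $a\epsilon^{-\delta}-a(1/\epsilon-1/p)^\delta$, because $av^{-\delta}-a(1/v-1/p)^\delta$ is an antiderivative of $\rho_p$ that vanishes as $v\to0$.
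\item $\Psi_2$, the points in $[\epsilon,p)$. Its mean number of points is $a(1/\epsilon-1/p)^\delta$.
\end{itemize}
The two finite means add up to $a\epsilon^{-\delta}$, which does not depend on $p$. A link can be reliable only if $\Psi_2$ is empty. With $W=\prod_{v\in\Psi_0}(1-v)$, conditioning on the points of $\Psi_1$ gives
\begin{equation*}
\eta=e^{-a\epsilon^{-\delta}}\sum_{k\ge0}\frac1{k!}\int_{(0,\epsilon)^k}\PP\Big(W\prod_{i=1}^k(1-u_i)>1-\epsilon\Big)\prod_{i=1}^k\rho_p(u_i)\,\dd u_1\cdots\dd u_k .
\end{equation*}
Here $p$ enters only through $\rho_p$, which is a power series in $1/p$ with nonnegative coefficients. By Tonelli's theorem, $\eta=\sum_{n\ge0}b_np^{-n}$ on $[\epsilon,1]$, where the $b_n\ge0$ do not depend on $p$. Hence
\begin{equation*}
\lambda_\epsilon=(\lambda p^\delta)\sum_{n\ge0}b_n\,e^{(\gamma-n)\ln p}
\end{equation*}
is convex in $\ln p$. Taking the supremum over $\lambda p^\delta$ proves \eqref{eq:convex}.

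\section{Proof of Theorem~\ref{thm:fad}}\label{app:fad}
\emph{1) The effect of one interferer:} Fix $\delta'\in(\delta,\beta)$ and let
\begin{equation*}
\phi(g)=\int_0^\infty z^{\beta-1}e^{-\kappa z}\,\PP(gh\ge z)\,\dd z .
\end{equation*}
We have $g\phi'(g)=\EE[(gh)^\beta e^{-\kappa gh}]$ and $\beta\phi(g)\le g^\beta\EE h^\beta$, so $\liminf_{g\to0}g\phi'(g)/\phi(g)\ge\beta$. Hence $\phi(g)g^{-\delta'}$ is increasing on some interval $(0,\bar g]$.

For a random variable $X\ge0$ independent of $h_0$ and $h$, let
\begin{equation*}
\varphi_X(g)=\PP(X<h_0\le X+gh)=\int_0^\infty\psi(z)\,z^{\beta-1}e^{-\kappa z}\,\PP(gh\ge z)\,\dd z,
\end{equation*}
where $\psi(z)=z^{1-\beta}e^{\kappa z}\EE f_0(X+z)$. The function $\psi$ is nondecreasing by (F1), since $(z/(X+z))^{1-\beta}$ is nondecreasing in $z$. For $q\le1$, the ratio $\PP(qgh\ge z)/\PP(gh\ge z)$ is nonincreasing in $z$ by (F2). Chebyshev's integral inequality for oppositely monotone functions, with the weight $z^{\beta-1}e^{-\kappa z}\PP(gh\ge z)$, now gives
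\begin{equation}\label{eq:swap}
\frac{\varphi_X(qg)}{\varphi_X(g)}\le\frac{\phi(qg)}{\phi(g)}\le q^{\delta'},\qquad g\le\bar g,\ 0<q\le1.
\end{equation}

\emph{2) The number of strong interferers:} Let $N$ be the number of $i$ with $g_i\ge\bar g$. It is Poisson with mean $\pi t/(Cp\bar g^\delta)$. Set $c_1=\PP(h\ge1)>0$ and $c_2=F_0(\bar g)>0$, and assume $\epsilon\le c_1c_2/2$. An outage occurs if $h_0\le\bar g$ and one of these $N$ nodes is active with $h_i\ge1$. Thus $1-\Ps\ge c_2(1-e^{-c_1pN})$. Using $-\ln(1-y)\le2y$ for $y\le1/2$, we see that a reliable link has
\begin{equation*}
N<n\triangleq\frac{2\epsilon}{c_1c_2p}.
\end{equation*}
Integrating $\PP(N<n)$ over $t$ yields
\begin{equation}\label{eq:Ufad}
U_p\le\lceil n\rceil\,pC\bar g^\delta/\pi .
\end{equation}
In particular, $S_1$ is finite.

\emph{3) The case $n\le1$:} A reliable link then has $g_i<\bar g$ for all $i$. Let $q=p^{1/\delta'}$. Given the $g_i$, replace the terms $B_ih_ig_i$ in \eqref{eq:Ps} by $qh_ig_i$, one at a time. If $X$ is the current sum of the other terms, such a replacement changes the outage probability from $\PP(h_0\le X)+p\varphi_X(g_i)$ to $\PP(h_0\le X)+\varphi_X(qg_i)$. By \eqref{eq:swap}, this is not an increase. The sums converge almost surely and $F_0$ is continuous, so the link is still reliable after all replacements.

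By \eqref{eq:load}, the gains $qg_i$ are those of a network with transmit probability $1$ and load $tp^{-\sigma}$, where $\sigma=1-\delta/\delta'>0$. Hence $H_p(t,x)\le H_1(tp^{-\sigma},x)$, and \eqref{eq:mix} gives $S_p\le p^\sigma S_1<S_1$ for $p<1$.

\emph{4) The case $n>1$:} Here \eqref{eq:Ufad} gives $U_p\le4C\bar g^\delta\epsilon/(\pi c_1c_2)$. On the other hand, (F1) implies $F_0(z)\le c_3z^\beta$ for some $c_3$ and all $z$. For transmit probability $1$, Jensen's inequality gives $1-\Ps\le c_3(\sum_ig_i)^\beta$, so $G_1\ge A_\delta(\epsilon/c_3)^{\delta/\beta}$ by \eqref{eq:stable}. Since $\delta/\beta<1$, we have $U_p<G_1$ for all $\epsilon$ below a constant that depends only on $\alpha$ and the fading. Then \eqref{eq:Xi} gives $S_p<S_1$, which completes the proof of the first assertion.

\emph{5) The asymptote:} It suffices to consider $p=1$. Put $\pi\lambda\theta^\delta=s(\epsilon/c_0)^{\delta/m}$, so that $g_i=(\epsilon/c_0)^{1/m}(s/\xi_i)^{1/\delta}$. We have $J<\infty$ almost surely, by Jensen's inequality if $m\le1$ and by Minkowski's inequality if $m>1$. Since $F_0(z)/z^m$ is bounded, dominated convergence gives $(1-\Ps)/\epsilon\to s^{m/\delta}J$ almost surely as $\epsilon\to0$.

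The variable $J$ has no atoms, being strictly monotone in $\xi_1$. So $\eta\to\PP(J^{-\delta/m}>s)$, and the convergence is locally uniform in $s$ by monotonicity. Finally, a reliable link has $c_1F_0(g_1)<\epsilon$. For small $\epsilon$, this implies $\xi_1\ge s(c_1/2)^{\delta/m}$, whence $s\eta\le s\exp(-s(c_1/2)^{\delta/m})$. Large values of $s$ are therefore uniformly negligible, the supremum over $s$ passes to the limit, and \eqref{eq:fad} follows.

\end{document}
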